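\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\du}{\dot{\mathbf{u}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\di}{div}

\title{\bf A short proof of global existence for symmetric solutions of the
full compressible Navier-Stokes equations with vacuum and large initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wen and Zhu proved that the full compressible Navier-Stokes equations in an
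annular domain have a unique global strong solution for large spherically or
cylindrically symmetric data with vacuum. They assumed that the heat
conductivity grows like $\theta^q$ and the specific heat like $\theta^r$, with
$q>r$. We give a short and self-contained proof of this theorem. An $H^{-1}$
estimate of the total energy bounds the viscous dissipation, and one linear
Gronwall inequality then bounds the temperature and the velocity gradient
pointwise. No intermediate $H^1$ theory is needed. No exponents appear either:
we use only that the ratio of conductivity to specific heat tends to infinity.
Their theorem on classical solutions follows from one further weighted estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

A viscous, heat-conducting gas in a domain of $\R^N$, free of external forces,
is governed by
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\di(\rho\bu)=0,\\
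\rho(\bu_t+\bu\cdot\nabla\bu)+\nabla P=\di\cT,\\
\rho(e_t+\bu\cdot\nabla e)+P\di\bu=\di(\kappa\nabla\theta)+\wp .
\end{cases}
\end{equation}
The unknowns are the density $\rho\ge0$, the velocity $\bu$ and the absolute
temperature $\theta\ge0$. The viscous stress and the viscous heating are
\[
\cT=\cT(\bu)=\mu\big(\nabla\bu+(\nabla\bu)^\top\big)+\lambda\di\bu\,\mathrm{Id},
\qquad \wp=\wp(\bu)=\cT:\nabla\bu ,
\]
and $\kappa$ is the heat conductivity. Thermodynamics links the pressure
$P(\rho,\theta)$ to the internal energy $e(\rho,\theta)$ through
\begin{equation}\label{Gibbs}
P=\rho^2\partial_\rho e+\theta\,\partial_\theta P .
\end{equation}

For densities bounded away from zero, the large-data theory goes back to
Kazhikhov and Shelukhin \cite{KS}, who treated the perfect gas in one dimension.
Kawohl \cite{Kawohl} considered real gases with growing conductivity, and Jiang
\cite{Jiang} spherically symmetric flows outside a ball. Hoff and Jenssen
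\cite{HJ} constructed symmetric weak solutions.

When vacuum is present, the last two equations of \eqref{NS} degenerate. Cho and
Kim \cite{CK} obtained local strong solutions under compatibility conditions on
the data. Global large solutions were found by Wen and Zhu, first in one
dimension \cite{WZ1}, and then in annular domains with spherical or cylindrical
symmetry \cite{WZ}, for $\kappa\sim1+\theta^q$ and
$\partial_\theta e\sim1+\theta^r$ with $q>r$. Fan, Huang and Li \cite{FHL}
carried their method over to planar magnetohydrodynamics. J.~Li \cite{Li} treated
the one-dimensional perfect gas with constant conductivity in Lagrangian
coordinates. Recent results with variable viscosities can be found in
\cite{LS,LLS}.

Our purpose is to give a simpler proof of the global existence theorems of
\cite{WZ}. (That paper also contains a blow-up criterion for non-symmetric flows
in $\R^3$, a separate result which we do not discuss.) In \cite{WZ} the estimates
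for strong solutions occupy thirteen lemmas and as many corollaries. The
dissipation is bounded by means of the multiplier $\theta^{-\alpha}$, with two
cases according to the exponents. Then comes a long $H^1$ estimate of the
velocity, based on the effective viscous flux and coupled to a bound for
$\int\rho\theta^{q+r+2}$. Only after this are the equations differentiated in
time, one component after another. Such an $H^1$ stage is also part of
\cite{FHL} and \cite{Li}. We shorten the route by two observations.

\smallskip
(1) The total energy density is bounded in $L^1$, so by symmetry its Neumann
potential is Lipschitz. Testing the conservation of energy with this potential
bounds $\int_0^T\|\nabla\bu\|_{L^2}^2$ in a few lines (Lemma \ref{le:diss}).

(2) The $H^1$ stage can be left out. If $\|\nabla\bu\|_{L^2}^4$ and a similar
pressure term are added to the energy of the differentiated equations, that
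energy obeys a \emph{linear} differential inequality whose coefficient is
integrable by (1) (Lemma \ref{le:main}).
\smallskip

The other ingredients are known, and we include their proofs. The density bound
is the argument of \cite{KS}, adapted to cylindrical symmetry by Frid and
Shelukhin \cite{FS}. Differentiation along the flow is Hoff's method
\cite{Hoff}. From \cite{WZ} we take the multiplier $\kappa\theta_t$ with its
integration by parts in time, the approximation of the data, and the weights used
in Section \ref{sec:classical}. Uniqueness is proved as in \cite{CK}. The test
function in (1) is modelled on the duality estimate of Pierre and Schmitt
\cite{PS} for reaction-diffusion systems and on Lions' pressure estimate
\cite{Lions}. No result on the nonlinear system \eqref{NS} is quoted.

\medskip
\noindent{\bf Notations:}

(i) $I=[a,b]$, where $0<a<b<\infty$. In the spherical case $x=|\mathbf x|$,
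$m=N-1\ge1$ and $\Omega=\{a<x<b\}\subset\R^N$. In the cylindrical case
$x=(x_1^2+x_2^2)^{1/2}$, $m=1$ and
$\Omega=\{a<x<b\}\subset\R^2\times(\R/\mathbb Z)$.

(ii) $\int=\int_\Omega d\mathbf x$, $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$,
$\|\cdot\|=\|\cdot\|_2$ and $L^pH^k=L^p(0,T;H^k)$. Since $a>0$, the Sobolev
norms of a symmetric field on $\Omega$ are equivalent to those of its components
on $I$.

(iii) $\dot\phi=\phi_t+\bu\cdot\nabla\phi$ and
$\cD\phi=\phi_t+\di(\phi\bu)=\dot\phi+\phi\di\bu$, entry by entry for matrices.

(iv) $\beta=2\mu+\lambda$, $L\bu=\di\cT(\bu)$, $S=\cT-P\,\mathrm{Id}$ and
$G=\beta\di\bu-P$.

\medskip
The theorems are stated in Section 2. Section 3 rewrites the system and collects
the routine tools. Sections 4 and 5 deal with strong and classical solutions,
respectively.

\section{Main results}

A flow is symmetric if $\rho$, $\theta$ and the radial, angular and axial
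components $u,v,w$ of $\bu$ depend only on $(x,t)$. In the spherical case
$v=w=0$. For such flows $\di\bu=u_x+mu/x$, and \eqref{NS} reads
\begin{equation}\label{sym}
\begin{cases}
\rho_t+(\rho u)_x+\frac{m\rho u}{x}=0,\\[1mm]
\rho\big(u_t+uu_x-\frac{v^2}{x}\big)+P_x
 =\beta\big(u_{xx}+\frac{mu_x}{x}-\frac{mu}{x^2}\big),\\[1mm]
\rho\big(v_t+uv_x+\frac{uv}{x}\big)
 =\mu\big(v_{xx}+\frac{mv_x}{x}-\frac{mv}{x^2}\big),\\[1mm]
\rho(w_t+uw_x)=\mu\big(w_{xx}+\frac{mw_x}{x}\big),\\[1mm]
\rho(e_t+ue_x)+P\big(u_x+\frac{mu}{x}\big)
 =(\kappa\theta_x)_x+\frac{m\kappa\theta_x}{x}+\wp,
\end{cases}
\end{equation}
with
$\wp=\lambda(u_x+\frac{mu}x)^2+\mu\big(2u_x^2+\frac{2mu^2}{x^2}+(v_x-\frac{mv}x)^2+w_x^2\big)$.
We prescribe
\begin{equation}\label{ibc}
(\rho,\bu,\theta)|_{t=0}=(\rho_0,\bu_0,\theta_0),\qquad
(\bu,\theta_x)|_{x=a,b}=0 .
\end{equation}

\subsection{Assumptions}

\noindent$(A_1)$: The data are symmetric, $\rho_0\ge0$, $\theta_0\ge0$ and
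$\int\rho_0>0$.

\smallskip\noindent$(A_2)$: The viscosities are constant, with $\mu>0$ and
$2\mu+(m+1)\lambda\ge0$. For a constant $R>0$,
\[
e=Q(\theta)+e_c(\rho),\qquad P=R\rho Q(\theta)+P_c(\rho),\qquad
\kappa=\kappa(\theta).
\]

\noindent$(A_3)$: $P_c\in C^2[0,\infty)$, $P_c\ge0$, $e_c\ge0$ and
$\rho|e_c'|\le C_1e_c$. The relation \eqref{Gibbs} holds at $\theta=0$, that is,
$P(\rho,0)=\rho^2e_c'(\rho)$ for $\rho>0$.

\smallskip\noindent$(A_4)$: $Q,\kappa\in C^2[0,\infty)$, $Q\ge0$, $\inf Q'>0$,
$\kappa>0$, and $\kappa(\theta)/Q'(\theta)\to\infty$ as $\theta\to\infty$.

\subsection{Global strong solutions}

\begin{theorem}[Strong solutions]\label{th:strong}
Let $(A_1)$--$(A_4)$ hold. Let $\rho_0,\theta_0\in H^2$,
$\bu_0\in H^2\cap H^1_0$ and $\theta_{0x}|_{x=a,b}=0$, and suppose that
\begin{equation}\label{comp}
L\bu_0-\nabla P(\rho_0,\theta_0)=\sqrt{\rho_0}\,\bg,\qquad
\di(\kappa(\theta_0)\nabla\theta_0)+\wp(\bu_0)=\sqrt{\rho_0}\,g_4
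\end{equation}
with $\bg,g_4\in L^2$. Then \eqref{sym}--\eqref{ibc} has exactly one global
solution which satisfies, for every $T>0$,
\begin{gather*}
\rho\in C([0,T];H^2),\qquad (\bu,\theta)\in C([0,T];H^2)\cap L^2H^3,\\
(\sqrt\rho\,\bu_t,\sqrt\rho\,e_t)\in L^\infty L^2,\qquad
\bu_t\in L^2H^1_0,\qquad\theta_t\in L^2H^1 .
\end{gather*}
\end{theorem}

\begin{remark}
This contains the theorem on strong solutions in \cite{WZ}. There \eqref{Gibbs}
is a standing hypothesis, $R$ is normalized to $1$, and $Q'$ and $\kappa$ are
comparable to $1+\theta^r$ and $1+\theta^q$ with $q>r\ge0$, which implies
$(A_4)$. For the perfect gas we may also take $\kappa=\log(2+\theta)$ or
$\kappa=\exp\theta$. As in \cite{WZ}, constant $\kappa$ is not covered.
\end{remark}

\begin{remark}\label{re:cold}
By $(A_3)$, the function $e_c'=(RQ(0)\rho+P_c)/\rho^2$ is nonnegative, and it is
integrable near $0$ because $e_c\ge0$. This forces $Q(0)=P_c(0)=P_c'(0)=0$, here
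as under the hypotheses of \cite{WZ}. Hence $e_c'$ is continuous up to $\rho=0$,
and
\begin{equation}\label{cold}
P_c=\rho^2e_c',\qquad 0\le P\le C\rho e .
\end{equation}
Imposing \eqref{Gibbs} for all $\theta$ would in addition make $Q$ linear. We
require it only at $\theta=0$ so that nonlinear $Q$ are actually included.
\end{remark}

\subsection{Global classical solutions}

\begin{theorem}[Classical solutions]\label{th:classical}
In the setting of Theorem \ref{th:strong}, suppose also that
$\rho_0,\bu_0,\theta_0\in H^3$, $(\sqrt{\rho_0})_x\in L^\infty$,
$\sqrt{\rho_0}\,\bg\in H^1_0$ and $Q,P_c,\kappa\in W^{3,\infty}_{\rm loc}[0,\infty)$.
Then, for every $T>0$,
\[
\rho\in C([0,T];H^3),\quad(\bu,\theta)\in L^\infty H^3\cap L^2H^4,\quad
\rho\bu_t\in L^\infty H^1_0,\quad\rho e_t\in L^\infty H^1 .
\]
\end{theorem}

\section{Preliminaries}

We replace the temperature by its Kirchhoff transform. Put
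\[
z=K(\theta)=\int_0^\theta\kappa(s)\,ds,\qquad H=Q\circ K^{-1},\qquad
h=H(z)=Q(\theta).
\]
By $(A_4)$, $K$ is a $C^3$ diffeomorphism of $[0,\infty)$. So $\theta$ has the
regularity stated in Theorem \ref{th:strong} if and only if $z$ has. Moreover
$H\in C^2$, $H(0)=0$, and $H'=Q'/\kappa$ tends to $0$ at infinity. Therefore
\begin{equation}\label{H}
0<H'\le C,\qquad\text{and}\qquad H(z)\to\infty,\quad z/H(z)\to\infty
\quad\text{as }z\to\infty .
\end{equation}
By \eqref{cold}, $\rho\dot e_c=-P_c\di\bu$. Thus the system becomes
\begin{equation}\label{sys}
\cD\rho=0,\qquad\rho\du=\di S,\qquad\rho\dot h=\Delta z+f,\qquad
\text{where } f=\wp-R\rho h\di\bu,
\end{equation}
with $\bu=0$ and $z_x=0$ on $\partial\Omega$. For $W=(\bu,z)$ the last two
equations can also be written as
\begin{equation}\label{abs}
\Sigma W_t-\cA W=F,
\end{equation}
where $\cA=\mathrm{diag}(L,\Delta)$, $\Sigma=\mathrm{diag}(\rho,\rho H'(z))$ and
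$F=(-\nabla P,f)-\Sigma\,\bu\cdot\nabla W$.

Assumption $(A_2)$ gives $\mu+\lambda\ge0$. Together with
$(u_x+mu/x)^2\le(m+1)(u_x^2+mu^2/x^2)$, it also gives $\wp\ge0$. In particular
\begin{equation}\label{coer}
\int\cT(\phi):\nabla\phi=\mu\|\nabla\phi\|^2+(\mu+\lambda)\|\di\phi\|^2
\ge\mu\|\nabla\phi\|^2\qquad(\phi\in H_0^1).
\end{equation}
Under the boundary conditions we have the usual elliptic estimates
$\|\bu\|_{H^{k+2}}\le C\|L\bu\|_{H^k}$ and
$\|z\|_{H^{k+2}}\le C(\|\Delta z\|_{H^k}+\|z\|)$.

Symmetric functions obey the one-dimensional Sobolev inequalities. So $H^1$ is an
algebra contained in $L^\infty$, $\|\bu\|_\infty\le C\|\nabla\bu\|$, and
\begin{equation}\label{sob}
\|\phi_x\|_4^2\le C\|\phi\|_\infty\|\phi\|_{H^2},\qquad
\|\phi\|_\infty\le C\|\nabla\phi\|+\min|\phi|
\le C\|\nabla\phi\|+\frac{\int\rho|\phi|}{\int\rho}.
\end{equation}

Let $\cX_T$ be the space of symmetric $W\in L^\infty H^2\cap L^2H^3$ which satisfy
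the boundary conditions and have $W_t\in L^\infty L^2\cap L^2H^1$. We recall that
$W\in L^2H^3$ and $W_t\in L^2H^1$ imply $W\in C([0,T];H^2)$
\cite[Chapter 1]{LM}. The first lemma is textbook linear theory.

\begin{lemma}\label{le:lin}
{\rm(i)} Let $\bu\in L^2(H^3\cap H^1_0)$ and $0\le\rho_0\in H^2$ be symmetric. Then
$\cD\rho=0$, $\rho(0)=\rho_0$ has a unique solution. It belongs to $C([0,T];H^2)$,
and
\begin{equation}\label{tr}
\rho(t)\ge\inf\rho_0\,\exp\Big(-\int_0^t\|\di\bu\|_\infty\Big),\qquad
\frac d{dt}\|\rho\|_{H^2}\le
C\|\nabla\bu\|_\infty\|\rho\|_{H^2}+C\|\rho\|_\infty\|\bu\|_{H^3}.
\end{equation}
{\rm(ii)} Let $T\le1$, and let $\Sigma\ge\sigma_*>0$, $F$ and $W_0$ be given
symmetric data, with $W_0$ satisfying the boundary conditions. Suppose that
\[
\|W_0\|_{H^2}+\|F(0)\|+\|\Sigma\|_{L^\infty H^1}
+\|\Sigma_t\|_{L^1L^\infty}+\|F\|_{L^2H^1}+\|F_t\|_{L^1L^2}\le M_0 .
\]
Then the linear problem \eqref{abs}, $W(0)=W_0$ has a unique solution in $\cX_T$,
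and its norm is bounded in terms of $\sigma_*$ and $M_0$.
\end{lemma}

\begin{proof}
(i) Solve along characteristics. For the second inequality, differentiate the
equation up to twice in $x$ and use the energy method. The mixed term
$\rho_xu_{xx}$ is estimated by the first inequality of \eqref{sob}.

(ii) Use Galerkin's method with the eigenfunctions of $\cA$. The equation bounds
$\|W_t(0)\|$. Differentiating it in $t$ and testing with $W_t$ gives
\[
\frac d{dt}\int\Sigma W_t\cdot W_t+c\|\nabla W_t\|^2
\le\|\Sigma_t\|_\infty\|W_t\|^2+2\|F_t\|\,\|W_t\|.
\]
This bounds $W_t$, and hence $\cA W=\Sigma W_t-F$, in $L^\infty L^2\cap L^2H^1$.
Uniqueness follows by testing with $W_t$.
\end{proof}

We call a solution of \eqref{sys} \emph{regular} on $[0,T]$ if
$\rho\in C([0,T];H^2)$, $\inf\rho>0$, $W\in\cX_T$ and $z\ge0$.

\begin{lemma}\label{le:loc}
Let $(\rho_0,W_0)\in H^2$ be symmetric and satisfy the boundary conditions, with
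$\inf\rho_0>0$ and $z_0\ge0$. Then a regular solution exists for a time which
depends only on a positive lower bound for $\rho_0$ and an upper bound for
$\|(\rho_0,W_0)\|_{H^2}$.
\end{lemma}

\begin{proof}
Extend $H$ to a $C^2$ function on $\R$ with $H'>0$. For large $M$ the set
$\mathcal B=\{W:\|W\|_{\cX_T}\le M,\ W(0)=W_0\}$ is nonempty. It is convex, and
compact in $C([0,T];C^1)$. Given $\widetilde W\in\mathcal B$, obtain $\rho$ from
Lemma \ref{le:lin}(i), form $\Sigma$ and $F$ from $(\rho,\widetilde W)$, and obtain
$W$ from Lemma \ref{le:lin}(ii).

If $M\sqrt T$ is small, then $\rho\ge\frac12\inf\rho_0$,
$\|\rho\|_{H^2}\le2\|\rho_0\|_{H^2}$ and $\|\widetilde W-W_0\|_{H^1}\le1$. So
$\sigma_*$ and the first three norms in (ii) are controlled independently of $M$.
The other three are at most $C(M)\sqrt T$, because $\Sigma_t$, $F$ and $F_t$ are
bounded by $C(M)$ in $L^2L^\infty$, $L^\infty H^1$ and $L^2L^2$, respectively.
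Choosing first $M$ and then $T$, we get $W\in\mathcal B$. The map
$\widetilde W\mapsto W$ is continuous, by compactness and the uniqueness in Lemma
\ref{le:lin}. Schauder's theorem gives a fixed point.

Finally, test the last equation of \eqref{sys} with $h_-=\min(h,0)$. Since
$\wp\ge0$, we get $\frac d{dt}\int\rho h_-^2\le2R\|\di\bu\|_\infty\int\rho h_-^2$.
Hence $z\ge0$.
\end{proof}

The next identity serves for the momentum and the heat equation alike.

\begin{lemma}\label{le:flow}
For a regular solution, let $(\sigma,V,B,k)$ be either $(\rho,\du,S,0)$ or
$(\rho H'(z),\dot z,\nabla z,f)$, so that $\sigma V=\di B+k$. Then
$V\in C([0,T];L^2)$ and
\begin{equation}\label{flow}
\frac12\frac d{dt}\int\sigma|V|^2+\frac12\int(\cD\sigma)|V|^2
+\int\big(\cD B-B(\nabla\bu)^\top\big):\nabla V=\int(\cD k)V .
\end{equation}
\end{lemma}

\begin{proof}
Let $\cV=H_0^1$ in the first case and $\cV=H^1$ in the second. Then
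$V\in L^\infty L^2\cap L^2\cV$, and
\[
\int\sigma V\phi+\int B:\nabla\phi=\int k\phi\qquad(\phi\in\cV).
\]
As $B_t,k_t\in L^2L^2$, we have $(\sigma V)_t\in L^2\cV'$. For smooth $\phi\in\cV$,
differentiate this identity in $t$ and subtract the same identity with the test
function $\bu\cdot\nabla\phi\in H^1_0$. After an integration by parts,
\[
\langle(\sigma V)_t,\phi\rangle-\int\sigma V(\bu\cdot\nabla\phi)
+\int\big(\cD B-B(\nabla\bu)^\top\big):\nabla\phi=\int(\cD k)\phi .
\]
By density we may take $\phi=V(t)$. Since $\sigma^{\pm1}\in L^\infty W^{1,\infty}$
and $\sigma_t\in L^2L^\infty$, we also have $V_t\in L^2\cV'$. Hence
$V\in C([0,T];L^2)$, and the first term equals
$\frac12\frac d{dt}\int\sigma|V|^2+\frac12\int\sigma_t|V|^2$. The second term,
with its sign, equals $\frac12\int\di(\sigma\bu)|V|^2$.
\end{proof}

\section{Proof of Theorem \ref{th:strong}}\label{sec:strong}

In Steps 1--4, $(\rho,\bu,z)$ is a regular solution on $[0,T]$. The positive
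constants $C$ and $c$ depend on $\Omega$, on the constitutive laws, and on upper
bounds for $T$ and for
\begin{equation}\label{data}
\|(\rho_0,W_0)\|_{H^2}+\|\sqrt{\rho_0}\,\dot W(0)\|+\Big(\int\rho_0\Big)^{-1}.
\end{equation}
They do not depend on $\inf\rho_0$.

\medskip
\noindent{\bf Step 1: Energy and upper bound of the density}

\begin{lemma}\label{le:rho}
For $t\in[0,T]$ we have
$\int\big(\rho+\rho e+\rho|\bu|^2+P\big)+\|\rho\|_\infty\le C$.
\end{lemma}

\begin{proof}
The total energy $E=e+\frac12|\bu|^2$ satisfies
\begin{equation}\label{energy}
(\rho E)_t+\di(\rho E\bu-S\bu)=\Delta z .
\end{equation}
So $\int\rho$ and $\int\rho E$ are constant, and \eqref{cold} bounds $\int P$.

Let $\varphi=\int_a^x\rho u\,dy$, so that $|\varphi|\le C$. The radial momentum
equation is $(\rho u)_t+(\rho u^2)_x=G_x+\rho(v^2-mu^2)/x$. Integrating it from
$a$ to $x$ gives
\[
\dot\varphi=\varphi_t+\rho u^2=G-G(a,t)+O(1),
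\]
where $O(1)$ stands for a quantity bounded by $C$. Since $\int G=-\int P$ and
$\int\rho u^2$ are bounded, the mean $\bar\varphi(t)$ of $\varphi$ over $\Omega$
satisfies $\bar\varphi'=-G(a,t)+O(1)$. Using $\dot\rho=-\rho\di\bu$, we find
\[
(\partial_t+u\partial_x)(\beta\log\rho+\varphi-\bar\varphi)=-P+O(1)\le C .
\]
Integration along particle paths bounds $\rho$.
\end{proof}

\noindent{\bf Step 2: Viscous dissipation}

\begin{lemma}\label{le:diss}
We have $\int_0^T\!\int\big(|\nabla\bu|^2+\rho h^2\big)\le C$.
\end{lemma}

\begin{proof}
Test the momentum equation with $\bu$. By \eqref{coer} and Lemma \ref{le:rho},
\begin{equation}\label{kin}
\int_0^T\|\nabla\bu\|^2\le C+C\int_0^T\|P\|^2\le C+C\int_0^T\!\!\int\rho h^2 .
\end{equation}
Let $E_*$ be the constant $\int\rho E/\int\rho$, and put $\eta=\rho(E-E_*)$. Then
$\int\eta=0$, $\|\eta\|_1\le C$, and by \eqref{energy}
\[
\eta_t+\di(\eta\bu-S\bu)=\Delta z .
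\]
Let $\psi$ solve $-\Delta\psi=\eta$ with the Neumann condition. Explicitly,
$\psi_x=-x^{-m}\int_a^xy^m\eta\,dy$, so $\|\nabla\psi\|_\infty\le C$. Testing with
$\psi$, we obtain
\[
\frac12\frac d{dt}\|\nabla\psi\|^2+\int\eta z=\int(\eta\bu-S\bu)\cdot\nabla\psi
\le C\big(\|\eta\|_1+\|S\|_1\big)\|\bu\|_\infty\le C\big(1+\|\nabla\bu\|^2\big).
\]
Now integrate in time and use $\eta\ge\rho(h-E_*)$, $z\ge0$ and \eqref{kin}. For
some constant $C_*$,
\[
\int_0^T\!\!\int\rho(h-E_*)z\le C+C_*\int_0^T\!\!\int\rho h^2 .
\]
By \eqref{H}, $(h-E_*)z\ge(C_*+1)h^2-C$ for all $z\ge0$. Hence
$\int_0^T\!\int\rho h^2\le C$, and \eqref{kin} completes the proof.
\end{proof}

\noindent{\bf Step 3: Pointwise bounds of $\theta$ and $\nabla\bu$}

\smallskip
Put $\xi=(\nabla\bu,\rho h,P_c(\rho))$. Then $S$ is a linear function of $\xi$ and
$f$ is a quadratic form in $\xi$, both with constant coefficients. Define
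\[
Y=1+\|\xi\|^2,\qquad X=\|\sqrt\rho\,\du\|^2+\|\nabla z\|^2+Y^2,\qquad
D=\|\nabla\du\|+\|\sqrt\rho\,\dot h\| .
\]
Lemmas \ref{le:rho} and \ref{le:diss} give $\int_0^TY\le C$.

\begin{lemma}\label{le:main}
We have $\sup_{[0,T]}\big(X+\|z\|_\infty+\|\nabla\bu\|_\infty\big)+\int_0^TD^2\le C$.
\end{lemma}

\begin{proof}
Since $\min h\le\int\rho h/\int\rho\le C$, we have $\min z\le C$. By \eqref{sob} and
\eqref{H},
\begin{equation}\label{zinf}
\|z\|_\infty+\|h\|_\infty+\|P\|_\infty\le C(1+\|\nabla z\|).
\end{equation}
By the momentum equations in \eqref{sym}, the $x$-derivatives of $\beta u_x-P$,
$v_x$ and $w_x$ are bounded pointwise by $C(\rho|\du|+|\nabla\bu|+|\bu|)$. As
$H^1\subset L^\infty$, it follows that
\begin{equation}\label{xiinf}
\|\xi\|_\infty\le C\sqrt X,\qquad\text{and hence}\qquad
\big\|1+|\xi|^2\big\|\le C\sqrt{XY}.
\end{equation}
The chain rule and $\dot\rho=-\rho\di\bu$ give
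\begin{equation}\label{xidot}
\dot\xi=(\nabla\du,\ \rho\dot h,\ 0)+O(1+|\xi|^2).
\end{equation}
Since $f$ and $|\xi|^2$ are quadratic in $\xi$, we conclude that
\begin{equation}\label{quad}
\|\cD f\|_1+\big\|\cD|\xi|^2\big\|_1
\le C\|\xi\|\,\big\||\dot\xi|+|\xi|^2\big\|\le C\sqrt Y\big(D+\sqrt{XY}\big).
\end{equation}

We now differentiate the three terms of $X$. By \eqref{xidot},
$\cD S-S(\nabla\bu)^\top=\cT(\du)+O(\rho|\dot h|+1+|\xi|^2)$. So Lemma
\ref{le:flow}, with $\cD\rho=0$, \eqref{coer} and \eqref{xiinf}, yields
\begin{equation}\label{e1}
\frac d{dt}\|\sqrt\rho\,\du\|^2+\mu\|\nabla\du\|^2\le C\|\sqrt\rho\,\dot h\|^2+CXY .
\end{equation}
Next, test $\rho\dot h=\Delta z+f$ with $z_t=\dot z-\bu\cdot\nabla z$. This gives
\[
\frac d{dt}\Big(\frac12\|\nabla z\|^2-\int fz\Big)+\int\rho\dot h\dot z
=\int(\rho\dot h-f)\,\bu\cdot\nabla z-\int z\,\cD f .
\]
Here $\dot h\dot z=\dot h^2/H'\ge c\dot h^2$ and
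$\|\bu\cdot\nabla z\|\le C\|\nabla\bu\|\,\|\nabla z\|\le C\sqrt{XY}$. By
\eqref{zinf}, \eqref{xiinf} and \eqref{quad},
\begin{equation}\label{e2}
\frac d{dt}\Big(\frac12\|\nabla z\|^2-\int fz\Big)+c\|\sqrt\rho\,\dot h\|^2
\le C\sqrt{XY}\big(D+\sqrt{XY}\big).
\end{equation}
Finally, \eqref{quad} and $Y\le\sqrt X$ give
\begin{equation}\label{e3}
\frac d{dt}Y^2=2Y\int\cD|\xi|^2\le C\sqrt{XY}\big(D+\sqrt{XY}\big).
\end{equation}

By \eqref{zinf}, $|\int fz|\le CY(1+\|\nabla z\|)\le\frac14\|\nabla z\|^2+CY^2$.
We can therefore fix $\Lambda$ so large that, for any fixed $\alpha>0$,
\[
\widetilde X=\alpha\|\sqrt\rho\,\du\|^2+\frac12\|\nabla z\|^2-\int fz+\Lambda Y^2
\]
is comparable to $X$. Add $\alpha$ times \eqref{e1} and $\Lambda$ times \eqref{e3}
to \eqref{e2}, with $\alpha$ so small that the term
$\alpha C\|\sqrt\rho\,\dot h\|^2$ is absorbed. After Young's inequality,
\[
\frac d{dt}\widetilde X+cD^2\le CY\widetilde X .
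\]
Since $X(0)\le C$ and $\int_0^TY\le C$, Gronwall's inequality bounds $X$ and
$\int_0^TD^2$. The pointwise bounds follow from \eqref{zinf} and \eqref{xiinf}.
\end{proof}

\noindent{\bf Step 4: $H^2$ estimates}

\begin{lemma}\label{le:H2}
We have
\[
\sup_{[0,T]}\big(\|(\rho,W)\|_{H^2}+\|\rho_t\|_{H^1}+\|\sqrt\rho\,W_t\|\big)
+\int_0^T\big(\|W\|_{H^3}^2+\|W_t\|_{H^1}^2\big)\le C .
\]
\end{lemma}

\begin{proof}
As $z$ is bounded, $c\le H'(z)\le C$ and $|H''(z)|\le C$. Apply Lemma
\ref{le:flow} to the heat equation. We have $\cD(\rho H')=\rho H''\dot z$,
$\cD\nabla z=\nabla\dot z+O(|\nabla z|)$, and $\|\cD f\|_1\le C(1+D)$ by
\eqref{quad}. Thus
\[
\frac12\frac d{dt}\int\rho H'\dot z^2+\|\nabla\dot z\|^2
\le C\|\nabla\dot z\|+C\|\dot z\|_\infty\big(1+D+\|\sqrt\rho\,\dot z\|^2\big).
\]
By \eqref{sob}, $\|\dot z\|_\infty\le C(\|\nabla\dot z\|+\|\sqrt\rho\,\dot z\|)$, and
so
\[
\frac d{dt}\int\rho H'\dot z^2+\|\nabla\dot z\|^2
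\le C\big(1+D^2+\|\sqrt\rho\,\dot z\|^4\big)
\le C(1+D^2)\Big(1+\int\rho H'\dot z^2\Big).
\]
Gronwall's inequality bounds $\sqrt\rho\,\dot z$ in $L^\infty L^2$ and $\dot z$ in
$L^2H^1$. From $\Delta z=\rho H'\dot z-f$ we get $\|z\|_{H^2}\le C$.

The first inequality of \eqref{sob} now gives $\|P\|_{H^2}\le C(1+\|\rho\|_{H^2})$.
Therefore
\[
\|\bu\|_{H^3}\le C\|\rho\du+\nabla P\|_{H^1}\le C(1+D)\big(1+\|\rho\|_{H^2}\big).
\]
Inserting this in \eqref{tr} and using Gronwall's inequality, we get
$\|\rho\|_{H^2}\le C$. Consequently $\cA W=(\rho\du+\nabla P,\ \rho H'\dot z-f)$ is
bounded in $L^\infty L^2$, and then in $L^2H^1$. This gives the bounds for $W$.
Those for the time derivatives follow from $W_t=\dot W-\bu\cdot\nabla W$ and
$\rho_t=-\di(\rho\bu)$.
\end{proof}

\noindent{\bf Approximation and passage to the limit}

\smallskip
For $0<\ve<1$ let $\rho_0^\ve=\rho_0+\ve$ and $z_0=K(\theta_0)$, and let
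$\bu_0^\ve\in H^2\cap H^1_0$ solve
\begin{equation}\label{approx}
L\bu_0^\ve=\nabla P(\rho_0^\ve,\theta_0)+\sqrt{\rho_0}\,\bg .
\end{equation}
By \eqref{comp} and $P_c\in C^2$, we have $\|\bu_0^\ve-\bu_0\|_{H^2}\le C\ve$. A
regular solution with these data satisfies, at $t=0$,
\[
\rho_0^\ve\du=\sqrt{\rho_0}\,\bg,\qquad
\rho_0^\ve\dot h=\sqrt{\rho_0}\,g_4-R\rho_0^\ve Q(\theta_0)\di\bu_0^\ve+O(\ve).
\]
Dividing by $\sqrt{\rho_0^\ve}$, we see that \eqref{data} is bounded uniformly in
$\ve$.

Fix $T>0$. As long as the solution exists within $[0,T]$, Lemma \ref{le:H2} bounds
its $H^2$ norm, and \eqref{tr} gives $\rho^\ve\ge c\ve$. So Lemma \ref{le:loc} can be
applied repeatedly with a fixed time step. It yields a regular solution
$(\rho^\ve,W^\ve)$ on $[0,T]$, which obeys Lemma \ref{le:H2} uniformly in $\ve$.

By the Arzel\`a-Ascoli theorem, a subsequence converges in $C([0,T];C^1)$ as
$\ve\to0$. The time derivatives and the second space derivatives converge weakly,
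and they enter \eqref{sys} linearly. Hence the limit solves \eqref{sys} with the
given initial and boundary data, has $\rho,z\ge0$, and inherits the bounds of Lemma
\ref{le:H2}. These imply $W\in C([0,T];H^2)$, and Lemma \ref{le:lin}(i) gives
$\rho\in C([0,T];H^2)$. With $\theta=K^{-1}(z)$ and
$e_t=H'(z)z_t+e_c'(\rho)\rho_t$, we obtain all the regularity stated in the theorem.

\medskip
\noindent{\bf Uniqueness}

\smallskip
Take two solutions in the class of Theorem \ref{th:strong} with the same data, and
write $\delta\phi=\phi_1-\phi_2$. Let $\dot W_i=(\partial_t+\bu_i\cdot\nabla)W_i$.
Then $\omega=1+\|\dot W_1\|_\infty+\|\dot W_2\|_\infty$ belongs to $L^2(0,T)$, and
\begin{gather*}
\delta\rho_t+\di(\delta\rho\,\bu_2)=-\di(\rho_1\delta\bu),\\
\Sigma_1(\partial_t+\bu_1\cdot\nabla)\delta W-\cA\,\delta W
=(-\nabla\delta P,\delta f)-\delta\Sigma\,\dot W_2-\Sigma_1\,\delta\bu\cdot\nabla W_2 .
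\end{gather*}
Put $y=\|\delta\rho\|^2+\|\sqrt{\rho_1}\,\delta W\|^2$. Both solutions are bounded in
$W^{1,\infty}$. With constants depending on them, and using \eqref{sob} for the last
inequality,
\[
\|\delta P\|+\|\delta\Sigma\|\le C\sqrt y,\qquad
\|\delta f\|\le C(\sqrt y+\|\nabla\delta\bu\|),\qquad
\|\delta z\|\le C(\sqrt y+\|\nabla\delta z\|).
\]
Testing the equations with $\delta\bu$, $\delta\rho$ and $\delta z$ therefore gives
\begin{align*}
\frac d{dt}\int\rho_1|\delta\bu|^2+\mu\|\nabla\delta\bu\|^2&\le C\omega^2y,\\
\frac d{dt}\int\big(|\delta\rho|^2+\rho_1H'(z_1)|\delta z|^2\big)+\|\nabla\delta z\|^2
&\le C\omega^2y+C\|\nabla\delta\bu\|^2 .
\end{align*}
Add a large multiple of the first line to the second. Gronwall's inequality gives
$y=0$, then $\nabla\delta W=0$, and so $\delta W=0$. In particular, the solutions
constructed for different $T$ agree. Theorem \ref{th:strong} is proved. \qed

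\section{Proof of Theorem \ref{th:classical}}\label{sec:classical}

We need one more estimate for the approximate solutions of Section
\ref{sec:strong}. We drop the index $\ve$ from the solutions. Constants may now
depend on the additional hypotheses, but not on $\ve$.

\begin{lemma}\label{le:H3}
The function $\Sigma W_t$ is bounded in $L^\infty H^1\cap L^2H^2$.
\end{lemma}

\begin{proof}
The function $s=(\sqrt\rho)_x$ satisfies
$\dot s=-(u_x+\frac12\di\bu)s-\frac12\sqrt\rho\,(\di\bu)_x$. It is bounded at $t=0$,
and $\bu$ is bounded in $L^2W^{2,\infty}$. Hence $|s|\le C$, and so
\begin{equation}\label{root}
|\rho_x|+|\Sigma_x|\le C\sqrt\rho .
\end{equation}

Let $U$ be one of $u_t,v_t,w_t,z_t$, and let $\sigma$ be the corresponding entry of
$\Sigma$, so that $c\rho\le\sigma\le C\rho$. Differentiating \eqref{abs} in $t$ gives
\begin{equation}\label{U}
\sigma U_t-\nu U_{xx}=J,\qquad\nu\in\{\beta,\mu,1\},
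\end{equation}
with a homogeneous Dirichlet or Neumann condition. Here
$|J|\le C(|F_t|+|W_t|+|\nabla W_t|+\rho|W_t|^2)$, so $J$ is bounded in $L^2L^2$ by
Lemma \ref{le:H2}.

By \eqref{approx}, the initial values of $W$ are bounded in $H^3$. So
$(\sigma U)(0)$ is bounded in $H^1$ by \eqref{abs}, and $(\rho U_x)(0)$ is bounded in
$L^2$ by \eqref{root}. Moreover
$\bu_t(0)=\sqrt{\rho_0}\,\bg/\rho_0^\ve-\bu_0^\ve\cdot\nabla\bu_0^\ve\in H^1_0$. For
fixed $\ve$, equation \eqref{U} is linear and uniformly parabolic, and therefore
$U_t,U_{xx}\in L^2L^2$. Multiply it by $\rho^2U_t$ and integrate over $I$. Using
\eqref{root} and $|\rho_t|\le C$,
\begin{align*}
\int_I\sigma\rho^2U_t^2+\frac\nu2\frac d{dt}\int_I\rho^2U_x^2
&=\int_I\big(\nu\rho\rho_tU_x^2-2\nu\rho\rho_xU_xU_t+\rho^2JU_t\big)\\
&\le\frac12\int_I\sigma\rho^2U_t^2+C\|U_x\|^2+C\|J\|^2 .
\end{align*}
Thus $\rho U_x$ is bounded in $L^\infty L^2$ and $\rho^{3/2}U_t$ in $L^2L^2$. By
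\eqref{U}, $\sqrt\rho\,U_{xx}$ is bounded in $L^2L^2$. The lemma follows from the
product rule, \eqref{root}, Lemma \ref{le:H2} and $\|\sigma\|_{H^2}\le C$.
\end{proof}

The bound passes to the limit, and from now on we work with the solution of Theorem
\ref{th:strong}. Since $F\in L^\infty H^1$, equation \eqref{abs} gives
$W\in L^\infty H^3$. Hence $G_x=\rho(u_t+uu_x-v^2/x)\in L^2H^2$. Differentiate the
continuity equation twice in $x$ and substitute
$\beta(\di\bu)_{xx}=G_{xx}+P_{xx}$. We find
\[
(\partial_t+u\partial_x)\rho_{xx}
+\big(2u_x+\di\bu+\beta^{-1}\rho\,\partial_\rho P\big)\rho_{xx}\in L^2H^1 .
\]
This is a linear transport equation for $\rho_{xx}$, with coefficient in
$L^\infty H^1$ and initial value in $H^1$. Integration along particle paths gives
$\rho_{xx}\in C([0,T];H^1)$. Then $F\in L^\infty H^2$, and \eqref{abs} gives
$W\in L^2H^4$.

As $K^{-1}\in W^{4,\infty}_{\rm loc}$, the temperature has the same regularity as
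$z$. Finally, $\rho\bu_t\in L^\infty H^1_0$ by Lemma \ref{le:H3}, and
\[
\rho e_t=\rho H'(z)z_t+\frac{P_c(\rho)}{\rho}\,\rho_t\in L^\infty H^1,
\]
because $P_c(\rho)/\rho$ is a $C^1$ function of $\rho\ge0$. Theorem
\ref{th:classical} is proved. \qed

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{CK} Y. Cho, H. Kim, {\em Existence results for viscous polytropic fluids
with vacuum,} J. Differential Equations, 228(2006), 377--411.

\bibitem{FHL} J. Fan, S. Huang, F. Li, {\em Global strong solutions to the planar
compressible magnetohydrodynamic equations with large initial data and vacuum,}
arXiv:1206.3624.

\bibitem{FS} H. Frid, V. Shelukhin, {\em Vanishing shear viscosity in the equations
of compressible fluids for the flows with the cylinder symmetry,} SIAM J. Math.
Anal., 31(2000), 1144--1156.

\bibitem{Hoff} D. Hoff, {\em Global solutions of the Navier-Stokes equations for
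multidimensional compressible flow with discontinuous initial data,}
J. Differential Equations, 120(1995), 215--254.

\bibitem{HJ} D. Hoff, H.K. Jenssen, {\em Symmetric nonbarotropic flows with large
data and forces,} Arch. Rational Mech. Anal., 173(2004), 297--343.

\bibitem{Jiang} S. Jiang, {\em Global spherically symmetric solutions to the
equations of a viscous polytropic ideal gas in an exterior domain,} Comm. Math.
Phys., 178(1996), 339--374.

\bibitem{Kawohl} B. Kawohl, {\em Global existence of large solutions to initial
boundary value problems for a viscous, heat-conducting, one-dimensional real gas,}
J. Differential Equations, 58(1985), 76--103.

\bibitem{KS} A.V. Kazhikhov, V.V. Shelukhin, {\em Unique global solution with
respect to time of initial-boundary value problems for one-dimensional equations
of a viscous gas,} J. Appl. Math. Mech., 41(1977), 273--282.

\bibitem{LS} Q. Lei, X. Song, {\em Global existence and large-time behavior of
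strong solutions to the two-dimensional full compressible Navier-Stokes equations
with degenerate heat conductivity and large initial data,} arXiv:2611.33110.

\bibitem{Li} J. Li, {\em Global well-posedness of the 1D compressible
Navier-Stokes equations with constant heat conductivity and nonnegative density,}
arXiv:1801.09395.

\bibitem{LLS} Y. Li, P. Lu, Z. Shang, {\em Global strong solutions to the 1D full
compressible Navier-Stokes equations with temperature-dependent coefficients and
vacuum,} arXiv:2610.04894.

\bibitem{LM} J.-L. Lions, E. Magenes, {\em Non-Homogeneous Boundary Value Problems
and Applications,} Vol. I, Springer, 1972.

\bibitem{Lions} P.-L. Lions, {\em Mathematical Topics in Fluid Mechanics,} Vol. 2,
Compressible Models, Clarendon Press, Oxford, 1998.

\bibitem{PS} M. Pierre, D. Schmitt, {\em Blowup in reaction-diffusion systems with
dissipation of mass,} SIAM J. Math. Anal., 28(1997), 259--269.

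\bibitem{WZ1} H. Wen, C. Zhu, {\em Global classical large solutions to
Navier-Stokes equations for viscous compressible and heat conducting fluids with
vacuum,} arXiv:1103.1421.

\bibitem{WZ} H. Wen, C. Zhu, {\em Global symmetric classical and strong solutions
of the full compressible Navier-Stokes equations with vacuum and large initial
data,} arXiv:1109.5328.

\end{thebibliography}
\end{document}
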